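# The Minimum Distance and the Typical Weight Distribution of Regular LDPC Codes over Nonbinary Finite Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalized minimum distance of a random $(c,d)$-regular low-density parity-check (LDPC) code over $\mathbb F_q$ is commonly identified with the zero $x_0$ of the growth rate of the average weight distribution. The average, however, gives only a lower bound. For every design rate $R\in(0,1)$, all sufficiently large degrees, and every field size $q\ge3$, the normalized minimum distance is proved to converge in probability. The typical growth rate of the weight distribution is also identified. The limit equals $x_0$ if $q\le R^{-(1-\epsilon)d}$ and exceeds $x_0$ by a constant if $q\ge R^{-(1+\epsilon)d}$. In the second range, the gap to the Singleton bound is found to leading order in $1/d$. For every pair of degrees $3\le c<d$, the value $x_0$ is shown not to be the typical distance over large fields.

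## I. Introduction

Gallager's low-density parity-check (LDPC) codes [1] have parity-check matrices with few nonzero entries in each row and column. Their weight distribution controls the minimum distance and the standard bounds on maximum-likelihood decoding. Most results on this distribution concern its average over an ensemble, whereas a communication system uses a single code. One therefore needs to know when the average describes the individual codes.

The average was computed for regular codes in [1] and for further ensembles in [3]–[5]. For the $(c,d)$-regular ensemble over $\mathbb F_q$, Yang, Honold, Chen, Zhang, and Qiu [2] determined the shape of its growth rate $\omega(x)$. They proved that $\omega$ has a unique zero $x_0$ in $(0,1-1/q]$ and that almost all codes have distance at least $(x_0-o(1))n$. As is customary, they interpreted $x_0$ as the typical normalized distance. Under this interpretation the distance is not monotone in the field size [6].

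A matching upper bound requires a proof that codewords exist. For binary regular codes, agreement between the typical and average distributions was predicted by statistical physics and studied through second moments in [7], [8]. The bounds in [8] rest on numerically checked conditions and do not give probability tending to one near $x_0$. Mosheiff *et al.* [9] and Silas [10] compare LDPC codes with random linear codes, whose distance is well understood [12]. These comparisons fix $q$ and leave a margin that vanishes only as the degrees grow. Recent work over $\mathbb F_q$ [11] uses $x_0$ only as a lower bound.

Here we determine the typical minimum distance over every nonbinary field, for all sufficiently large fixed degrees at any given design rate $R=1-c/d$. The degree threshold does not depend on $q$. We prove that
$$
d_{\min}/n\longrightarrow x_*(q,c,d)\quad\text{in probability},
$$
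where $x_*$ is the point at which a function $g$ changes sign. Above $x_*$, this function is the typical growth rate of the weight distribution (Theorem 6.1). It is obtained by averaging over the edge labels while keeping the Tanner graph typical.

There is a transition at $\ln q\approx d\ln(1/R)$. Below it, $x_*=x_0$ exactly. Above it, the average is dominated by exponentially rare graphs, and $x_*$ exceeds $x_0$ by a constant (Theorem 6.2). The failure of $x_0$ over large fields occurs at all degrees (Theorem 6.4).

The main difficulty is that a vector violating only a few checks need not be close to any codeword, so concentration inequalities alone do not produce codewords. We obtain them from a variance bound on a fixed graph, valid for any family of suitably expanding supports. We then show that restricting to such supports costs nothing at the exponential scale.

Section II fixes notation. Section III introduces the ensemble and the function $g$. Section IV proves the variance bound, Section V analyzes $g$, and Section VI derives the results on minimum distance. Section VII states what remains open. Two auxiliary results on random graphs are proved in the appendices.

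## II. Notations and Conventions

- The field size is $q\ge3$, and $Q=q-1$. We put $r=c/d=1-R$ and $m=rn$. The length $n$ runs through the values for which $m$ is an integer.
- Logarithms are natural. Entropy, mutual information, and divergence are denoted by $H$, $I$, and $D$. The binary entropy function is $H_2$, and $H_q(x)=H_2(x)+x\ln Q$.
- We fix $\eta\in(0,1/4)$. Except in Theorems 3.1 and 6.4, we assume that $2\eta\le r\le1-2\eta$ and that $d$ is sufficiently large in terms of $\eta$.
- The constant $\xi>0$ satisfies $H_2(3\xi)/\ln2+3\xi\le\eta/5$. We put
$$
\alpha=\frac4{\xi^2d},\qquad L=\left\lfloor\frac{\ln n}{10\ln d}\right\rfloor,\qquad x_+=\min\left\{1-\eta,\,1-\frac1q\right\}.
$$
- The symbol $o(1)$ and the phrase *with high probability* (w.h.p.) refer to $n\to\infty$ with all other parameters fixed. The symbol $o_d(1)$ refers to $d\to\infty$, uniformly in the values of $q$ and $r$ under consideration.
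- Outside Appendix B, constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $q$, $d$, or $n$.

## III. Regular LDPC Codes over Finite Fields

Take $n$ variable nodes with $c$ numbered sockets each and $m$ check nodes with $d$ numbered sockets each. The Tanner graph $G$ is a uniform matching between the two sets of sockets. Each edge $e$ receives an independent uniform label $h_e\in\mathbb F_q^\times$. The code $\mathcal C$ consists of the vectors $u$ with $\sum_{e\ni a}h_eu_e=0$ at every check $a$, where $u_e$ is the symbol at the variable end of $e$. Let $A_l$ be the number of codewords of weight $l$.

**Theorem 3.1** ([2, Theorems 3.6, 4.5, 5.6 and Remark 3.7])**.** *For $3\le c<d$, the growth rate of $E[A_{xn}]$ is*
$$
\omega(x)=H_q(x)-r\ln q+r\inf_{0<\hat x<1}\left\{dD(x\|\hat x)+\ln\left[1+Q(1-q\hat x/Q)^d\right]\right\}.\tag{1}
$$
*For $0<x\le1-1/q$, the infimum is attained at a unique point $\hat x\in[x,1-1/q]$. The function $\omega$ has a unique zero $x_0$ in $(0,1-1/q)$. It is negative on $(0,x_0)$, and positive and increasing on $(x_0,1-1/q]$.*

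For a set $S$ of variables, let $k_a(S)$ be the number of edges between $S$ and the check $a$. We call $a$ *empty* if $k_a(S)=0$ and a *defect* if $k_a(S)=1$. The set of neighbors of a set of nodes is denoted by $\Gamma(\cdot)$.

Put $\sigma=-1/Q$. A check with $k$ nonzero inputs is satisfied with probability
$$
\psi(k)=(1+Q\sigma^k)/q .
$$
Thus $\psi(0)=1$, $\psi(1)=0$, and
$$
(1-1/Q)/Q\le\psi(k)\le1/Q\qquad(k\ge2).\tag{2}
$$

A set $S$ marks a pattern in $\{0,1\}^d$ on the sockets of each check. Let $\mathsf B_x$ be the product law of density $x$ on $\{0,1\}^d$. By Stirling's formula, the expected number of sets of size $xn$ with empirical pattern law $P$ is
$$
\exp n\left[H_2(x)-rD(P\|\mathsf B_x)+o(1)\right].\tag{3}
$$
Consequently,
$$
\omega(x)=H_q(x)+r\max_P\left\{E_P\ln\psi(k)-D(P\|\mathsf B_x)\right\},\tag{4}
$$
where $k$ is the weight of the pattern and $E_Pk=dx$. The unique maximizer is $P^*\propto\psi(k)\mathsf B_{\hat x}$.

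We now average over the labels only. For $0\le\beta\le\infty$, let $\psi_\beta$ agree with $\psi$ except that $\psi_\beta(1)=e^{-\beta}/q$. Define
$$
W_\beta(S)=Q^{|S|}\prod_a\psi_\beta(k_a(S)),\qquad Z_\beta(l)=\sum_{|S|=l}W_\beta(S).
$$
We write $W=W_\infty$ and $Z=Z_\infty$, so that $Z(l)=E[A_l\mid G]$. For a family of sets, $W_\beta$ denotes the sum over its members. By (2),
$$
(1-1/Q)^mQ^{|S|-|\Gamma(S)|}\le W_0(S)\le Q^{|S|-|\Gamma(S)|}.\tag{5}
$$

Let $\beta<\infty$. Switching two edges changes $\ln Z_\beta(l)$ by a bounded amount. The edge-exposure martingale (see [15]) therefore gives, for some $C=C(q,d,\beta)$ and all real $t$,
$$
\ln E\exp\{t(\ln Z_\beta(l)-E\ln Z_\beta(l))\}\le Ct^2n.\tag{6}
$$
Moreover, $Z_\beta(l+1)/Z_\beta(l)$ is within a bounded factor of $(n-l)/(l+1)$. Hence $n^{-1}\ln Z_\beta(l)$ is equicontinuous in $l/n$.

**Theorem 3.2.** *For $\beta<\infty$, the function $n^{-1}\ln Z_\beta(\lfloor xn\rfloor)$ converges in probability, uniformly in $x$, to a continuous function $g_\beta(x)$.*

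The proof is in Appendix B.

**Definition 3.3.** Put $g(x)=\inf_{\beta<\infty}g_\beta(x)$.

Jensen's inequality, (3), and (4) give $g\le\omega$. Since the continuous functions $g_\beta$ decrease to $g$, their maxima on a compact interval decrease to the maximum of $g$. Thus, if $g<b$ on a compact interval, then w.h.p.
$$
Z(l)\le e^{nb}\quad\text{for all $l/n$ in that interval.}\tag{7}
$$

We need the following properties of the graph, which are proved in Appendix A.

**Lemma 3.4.** *W.h.p. the following statements hold.*

- (G1) *Every nonempty variable set $S$ with $|S|\le n/(2d)$ satisfies $|\Gamma(S)|>c|S|/2$. Hence it has a defect, and every larger set has at least $m/5$ neighbors.*
- (G2) *For every $b>0$, every set of at least $bn$ variables sends more than $bd/2$ edges to each check, with at most $4n/(b^2d)$ exceptions.*
- (G3) *The set $V_{\rm cyc}$ of variables lying on cycles with at most $L$ checks has size at most $\sqrt n$. A double edge counts as a cycle.*
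- (G4) *Let $T$ be any set of $tn/d\le\alpha n$ checks, and let $V_j(T)$ be the set of variables with exactly $j$ edges to $T$. Then $|V_0(T)|/n$ and $|V_1(T)|/n$ are within $d^{-1/3}$ of $e^{-t}$ and $te^{-t}$, respectively.*
- (G5) *Any $s\le\alpha n$ checks and any set of at most $502\,s\ln d$ variables are joined by at most $\xi ds/4$ edges.*

By (G1), (5), and the choice of $\xi$,
$$
Z(l)=0\quad\left(1\le l\le\tfrac n{2d}\right),\qquad Z_0(l)\le Q^{-\eta n/5}\quad\left(\tfrac n{2d}<l\le3\xi n\right).\tag{8}
$$

## IV. Codewords on a Fixed Tanner Graph

Call two checks adjacent if they share a variable. A set of $s$ checks can be described by one root in each component and a record of a breadth-first search. The record has at most $sd^2$ positions, of which at most $s$ lead to a new member. Hence there are at most $m(ed^2)^s$ connected sets of size $s$. For $\epsilon\le1/2$, the number of sets of size $s$ with at most $\epsilon n$ components is at most
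$$
e^{nH_2(\epsilon)}(ed^2)^s.\tag{9}
$$

Put $K=3/2$ if $Q\ge d^{100}$, and $K=\lceil500\ln d\rceil$ otherwise. The number $\vartheta=(2Q-1)/Q^2$ satisfies
$$
1/Q\le\vartheta\le\min\{3/4,\;2/Q,\;Q^{-1/3}\},\qquad8Q\vartheta^K\le d^{-30}.\tag{10}
$$

**Definition 4.1.** A variable set $S$ is *clean* if it has no defect, is disjoint from $V_{\rm cyc}$, and satisfies
$$
|\Gamma(T)\cap S|\ge K|T|
$$
for every connected $T\subseteq\Gamma(S)$ with $L<|T|\le\alpha n$.

**Theorem 4.2.** *Fix a graph satisfying* (G1) *and* (G2)*. Let $\mathcal F$ be any nonempty family of clean sets of a common size $l\ge2\xi n$. Let $X$ count the codewords with support in $\mathcal F$, and put $Y=EX=W(\mathcal F)$. Then, uniformly in the graph and the family,*
$$
\operatorname{Var}X/Y^2\le2Q/Y+o(1).
$$

*Proof.* Let $U,U'$ be independent vectors with supports $S,S'\in\mathcal F$, each with law $u\mapsto P(u\in\mathcal C)/Y$. Let $1+\Delta_a$ be the probability that both vectors satisfy check $a$, divided by the product of the two separate probabilities. Different checks have independent labels, so
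$$
\frac{EX^2}{Y^2}=E\prod_a(1+\Delta_a)=\sum_TE\prod_{a\in T}\Delta_a.\tag{11}
$$

Write $k=k_a(S)$ and $k'=k_a(S')$. For $\lambda\in\mathbb F_q^\times$, let $w_{a,\lambda}$ count the edges at $a$ on which $U'\ne\lambda U$. Expanding the two constraints in additive characters shows that their joint probability is
$$
q^{-2}\Big[1+Q\sigma^k+Q\sigma^{k'}+Q\sum_\lambda\sigma^{w_{a,\lambda}}\Big].
$$
Therefore
$$
\Delta_a=\frac{Q\sum_\lambda\sigma^{w_{a,\lambda}}-Q^2\sigma^{k+k'}}{q^2\psi(k)\psi(k')}.\tag{12}
$$
The denominator is at least $9/16$, and $w_{a,\lambda}\le k+k'$. Also, $0\le1+\Delta_a\le1/\psi(k)$. It follows that
$$
|\Delta_a|\le4Q\sum_\lambda Q^{-w_{a,\lambda}},\qquad|\Delta_a|\le2Q.\tag{13}
$$

*Step 1: Components.* Condition on $S,S'$. The ratios $\rho_i=U'_i/U_i$, $i\in S\cap S'$, are independent and uniform. The term of (11) indexed by $T$ thus factors over the components of the graph induced by $T$ and $\Gamma(T)\cap S\cap S'$.

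A component that is a tree contributes zero. Indeed, it has a check $a$ sharing at most one variable with its other checks. In $\sigma^{w_{a,\lambda}}$, an edge to $i\in S\cap S'$ contributes $1$ if $\rho_i=\lambda$ and $\sigma$ otherwise. This factor has mean $\sigma^2$, whether averaged over $\rho_i$ or over $\lambda$. Averaging over the unshared ratios and then summing over $\lambda$ cancels the numerator of (12).

In a nonzero term, every component therefore contains a cycle. Since $S$ is clean, its check set $T'$ has more than $L$ elements. We claim that
$$
E\Big[\prod_{a\in T'}|\Delta_a|\;\Big|\;S,S'\Big]\le Q(8Q)^{|T'|}\vartheta^{|\Gamma(T')\cap S|}.\tag{14}
$$
To see this, apply (13) with a summation index $\lambda_a$ at each check. Every edge then contributes $1$ or $1/Q$. Keep only the edges of a spanning tree of the component, rooted at a check, and one edge to each neighbor in $S\setminus S'$. Each of the latter contributes $1/Q\le\vartheta$. Now remove leaves successively. Averaging at a variable gives $\vartheta$, summing at a nonroot check gives $2-1/Q$, and summing at the root gives $Q$. This proves (14).

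*Step 2: Small sets.* If $|T|\le\alpha n$, cleanliness and (10) bound (14) by $Qd^{-30|T'|}$. The nonempty sets of this size contribute at most
$$
\exp\Big(Qm\sum_{s>L}(ed^{-28})^s\Big)-1=o(1).
$$

Choose a constant $\zeta>0$ sufficiently small in terms of $\xi$ and $\eta$. If $|T|>\alpha n$, then (G2) gives $|S\setminus\Gamma(T)|<\xi n$, so $|\Gamma(T)\cap S|\ge\xi n$. By (14), the sets with $\alpha n<|T|\le\zeta n$ contribute at most
$$
e^{nH_2(\zeta)}(8Q^2)^{\zeta n}Q^{-\xi n/3}=o(1).
$$

It remains to bound the expectation of
$$
\Theta=\sum_{|T|>\zeta n}\prod_{a\in T}\Delta_a .
$$
Call the pair $(U,U')$ *near* if $U'-\lambda U$ has weight at most $\zeta n$ for some $\lambda\ne0$, and *far* otherwise.

*Step 3: Far pairs.* Let $J_\lambda=\{i\in S\cap S':\rho_i=\lambda\}$. For a far pair, $S\cup S'$ can be divided into two parts of size at least $\zeta n/3$ without splitting any $J_\lambda$. If some $J_\lambda$ is that large, take it as one part. Otherwise build one part greedily.

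By (G2), all but $O(n/d)$ checks receive more than $\zeta d/6$ edges from each part. At these checks $w_{a,\lambda}\ge\zeta d/6$ for every $\lambda$. Thus (13) gives
$$
|\Theta|\le2^n(2Q)^n\big(4Q^{2-\zeta d/6}\big)^{\zeta n/2}=o(1).
$$

*Step 4: Near pairs.* Here we use
$$
\Theta\le\prod_a(1+\Delta_a)+e^{nH_2(\zeta)}(2Q)^{\zeta n}.
$$
Given its support, $U'$ has independent uniform nonzero entries. A near pair therefore has probability at most $Qe^{nH_2(\zeta)}Q^{\zeta n-l}$, and the second term contributes $o(1)$. The first contributes at most
$$
\frac QY\max_u\sum_{z:\ \operatorname{wt}(z)\le\zeta n}P(z\in\mathcal C\mid u\in\mathcal C),\tag{15}
$$
where $u$ has support in $\mathcal F$.

The vector $z=0$ contributes $1$ to this sum. By (G1), nonzero vectors of weight at most $n/(2d)$ contribute nothing, and every other $z$ meets at least $m/5$ checks. Discard the at most $\alpha n$ checks where $u$ has at most $\xi d/2$ nonzero inputs. Discard also the at most $2\zeta n/\xi$ checks where $z$ has at least $\xi d/2$ nonzero inputs. At least $m/6$ checks remain.

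Each remaining check has an edge with $z\ne0$ and an edge with $u\ne0$, $z=0$. Both vectors satisfy it with probability at most $Q^{-2}$. Its conditional probability in (15) is thus at most $1/(Q^2\psi(k))\le Q^{-1/3}$, because $k>\xi d/2$ is large. The sum in (15) is at most
$$
1+e^{nH_2(\zeta)}q^{\zeta n}Q^{-m/18}=1+o(1).
$$
The empty set contributes $1$ to (11), and the theorem follows. ∎

## V. Properties of the Function $g(x)$

We first identify a range in which averaging over the graph does no harm.

**Lemma 5.1.** *Let $\epsilon>0$, and let $d$ be large in terms of $\eta$ and $\epsilon$. If $3\xi\le x\le x_+$ and $Q(1-x)^d\le e^{-\epsilon d}$, then $g(x)=\omega(x)$.*

*Proof.* Since $\hat x\ge x$,
$$
E_{\mathsf B_{\hat x}}|q\psi(k)-1|\le Q(1-x+x/Q)^d=e^{-\Omega(d)}.
$$
Indeed, the middle expression is at most $e^{1/\eta}Q(1-x)^d$ if $Q\ge d$, and at most $d(1-x/2)^d$ otherwise. Hence $P^*$ is exponentially close to $\mathsf B_{\hat x}$, and $\hat x-x=e^{-\Omega(d)}$. By continuity of entropy on a set of size $2^d$,
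$$
\|P^*-\mathsf B_x\|_1=e^{-\Omega(d)},\qquad D^*:=D(P^*\|\mathsf B_x)=dH_2(x)-H(P^*)\le e^{-\Omega(d)}.\tag{16}
$$

Let $Y$ count the sets of size $\lfloor xn\rfloor$ whose pattern law is a fixed rounding of $P^*$. For a pair of such sets, let $\Lambda$ be the joint pattern law, and let $\pi$ be its average coordinate marginal on $\{0,1\}^2$. As in (3), the expected number of these pairs has exponent
$$
H(\pi)-rD(\Lambda\|\pi^{\otimes d})=2[H_2(x)-rD^*]-I(\pi)-r[I(\Lambda)-dI(\pi)].
$$
Here $I$ is the mutual information between the two components. We show that
$$
I(\pi)+r[I(\Lambda)-dI(\pi)]\ge0.\tag{17}
$$

Let $\rho$ be the correlation coefficient of $\pi$. Nonnegativity of divergence gives $I(\Lambda)-dI(\pi)\ge-2D^*$. Since $I(\pi)=\Omega(\rho^2)$, this proves (17) when $|\rho|\ge d^{-10}$.

For $|\rho|<d^{-10}$, put $F=\sum_{i=1}^db_ib'_i$, where $b_i,b'_i$ are the pattern bits, centered by $x$ and divided by $\sqrt{x(1-x)}$. Then $E_\Lambda F=d\rho$ and $|F|=O(d)$. Under $P^*\times P^*$, its mean is zero, and by (16) its variance is $d+o_d(1)$. The variational formula for divergence gives
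$$
I(\Lambda)\ge d\rho^2-\ln E_{P^*\times P^*}e^{\rho F}\ge(d/2-o_d(1))\rho^2 .
$$
As $I(\pi)=\rho^2/2+O(|\rho|^3)$, inequality (17) follows.

Thus $EY^2\le e^{o(n)}(EY)^2$. By the Paley–Zygmund inequality, $Z_\beta(\lfloor xn\rfloor)\ge e^{n\omega(x)-o(n)}$ with probability at least $e^{-o(n)}$. Concentration (6) yields $g_\beta(x)\ge\omega(x)$ for every finite $\beta$. ∎

The next two lemmas concern a graph satisfying (G1)–(G5).

**Lemma 5.2.** *Let $S$ have at least $\lfloor3\xi n\rfloor$ elements and at most $\epsilon n$ defects. Put $S_1=S\setminus V_{\rm cyc}$. There is a set $T\subseteq\Gamma(S_1)$ with at most $\epsilon n+o(n)$ components such that $S^*=S_1\setminus\Gamma(T)$ is clean and*
$$
|T|\le\alpha n,\qquad|S_1\setminus S^*|\le K|T|.
$$

*Proof.* Start with $S_1$ and $T=\emptyset$. While the current set is not clean, choose a defect or a connected set violating Definition 4.1. Add these checks to $T$ and delete their neighbors from the current set.

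The chosen checks become empty, so none is chosen twice. At most $K|T|$ variables have been deleted at any time. If $|T|\le\alpha n$ before a step, then $|T|\le2\alpha n$ after it. Since $K\alpha=o_d(1)$, more than $\xi n$ variables remain. All checks of $T$ are empty, so (G2) restores the bound $|T|\le\alpha n$.

A defect created during the process is adjacent to an earlier member of $T$. Every component of $T$ therefore contains either a defect of $S_1$ or more than $L$ checks. Property (G3) completes the proof. ∎

**Lemma 5.3.** *If $Q\ge d^{100}$ and $2\xi n\le l_1\le l_2\le(1-\eta)n$, then*
$$
\max\{Z(l_2),Z(l_2+1)\}\ge Q^{0.45(l_2-l_1)}Z(l_1).
$$

*Proof.* Let $S$ have no defect and size $l$ in the stated range. Its set $T$ of empty checks has size at most $\alpha n$, and $S\subseteq V_0(T)$.

If $|V_0(T)\setminus S|\ge\eta n/2$, add any one of these variables to $S$. No defect appears, and by (2) the weight $W$ is multiplied by at least $Q(1-1/Q)^c\ge Q/2$.

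Otherwise $|V_0(T)|\le(1-\eta/2)n$. Then (G4) gives $|V_1(T)|=\Omega(n)$. At least $(|V_1(T)|-|T|)/d=\Omega(n/d)$ empty checks therefore have two neighbors in $V_1(T)$. Add such a pair. Exactly one empty check is filled, with two edges, and no defect appears. The weight is multiplied by at least $Q^2Q^{-1}(1-1/Q)^{2c}\ge Q/2$.

A resulting set arises from at most $n$ moves, since a move is determined by the added variable or by the filled check. Hence
$$
Z(l+1)+Z(l+2)\ge\Omega(Q/d)Z(l)\ge2Q^{0.9}Z(l).
$$
Iterating from $l_1$ takes at least $(l_2-l_1)/2$ steps to reach $l_2$ or $l_2+1$. ∎

**Theorem 5.4.** *The function $g$ has the following properties.*

1. *There is a number $x_*\in(3\xi,x_+)$ such that $g$ is negative on $[3\xi,x_*)$, and positive and increasing on $(x_*,x_+]$. If $Q<d^{100}$, then $x_*=x_0$. If $Q\ge d^{100}$, then $x_*=r+o_d(1)$.*
2. *For $x\in[3\xi,x_+]$ and $\gamma>0$, w.h.p. the clean sets with sizes in $[(x-\gamma)n,xn]$ have total weight $W$ at least $e^{n(g(x)-\gamma)}$.*

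*Proof.* Put $l=\lfloor xn\rfloor$. Let $\mathcal S_\epsilon$ consist of the sets of size $l$ with at most $\epsilon n$ defects. The other sets contribute at most $q^ne^{-\beta\epsilon n}$ to $Z_\beta(l)$. Taking $\beta$ large shows that, if $g(x)$ is finite, then w.h.p.
$$
W_0(\mathcal S_\epsilon)\ge e^{n(g(x)-o(1))}.\tag{18}
$$

*Case 1: $Q\ge d^{100}$.* Apply Lemma 5.2 to $S\in\mathcal S_\epsilon$. Write $s=|T|$ and $j=|S_1\setminus S^*|\le3s/2$. The set $S$ is determined by $S^*$, by $S\cap V_{\rm cyc}$, by $T$, and by $j$ of the at most $ds$ neighbors of $T$. By (9), for given $S^*$ and $s$ there are at most $e^{nH_2(\epsilon)+o(n)}d^{4s}$ possibilities.

Since the $s$ checks of $T$ become empty, (2) gives
$$
W_0(S)\le e^{o(n)}Q^{j-s}(1-1/Q)^{-cj}W(S^*)\le e^{o(n)}Q^{j-s}2^sW(S^*).
$$
Furthermore, $(2d^4/Q)^s\le Q^{-0.9s}\le Q^{-0.6j}$. Let $Z^{\rm cl}$ denote the part of $Z$ due to clean sets. Summing gives
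$$
W_0(\mathcal S_\epsilon)\le e^{nH_2(\epsilon)+o(n)}\max_{0\le j\le2\alpha n}Q^{0.4j}Z^{\rm cl}(l-j).\tag{19}
$$

By (G2), every set of size $l$ belongs to $\mathcal S_\alpha$. Thus (19), Lemma 5.3, and (7) imply
$$
g_0(x)-H_2(\alpha)\le g(x)\le g_0(x).\tag{20}
$$
From (5) and (G2), we obtain $g(x)=(x-r+o_d(1))\ln Q$ uniformly on $[3\xi,x_+]$. In particular, $g$ is finite.

Now take $\epsilon$ small, and let $j$ attain the maximum in (19). For $x\le x'\le x_+$, combine (18), (19), Lemma 5.3, and (7). W.h.p.,
$$
g(x')\ge g(x)+\left[0.45(x'-x)+0.05\,j/n\right]\ln Q-H_2(\epsilon)-\epsilon.
$$
Letting $\epsilon\to0$ shows that $g$ is strictly increasing, which proves part 1. Taking $x'=x$ shows that $j/n$ is arbitrarily small when $\epsilon$ is small. Part 2 then follows from (18) and (19).

*Case 2: $Q<d^{100}$.* Lemma 5.1 gives $g=\omega$ on $[3\xi,x_+]$. By (8), $\omega(3\xi)<0$. By (1), $\omega(x_+)\ge H_q(x_+)-r\ln q>0$. Theorem 3.1 proves part 1.

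Fix $\gamma'>0$, and call $S\in\mathcal S_\epsilon$ *bad* if Lemma 5.2 produces $|T|\ge\gamma'n$. Call a check *low* if $k_a(S)\le\xi d/2$. For a bad set, $|\Gamma(T)\cap S|\le(K+1)|T|$. By (G5), at least half of the checks in $T$ are low.

By (16), the $P^*$-probability of a low pattern is at most $p/2$, for some $p=e^{-\Omega(d)}$. The maximizer in (4) is unique. By compactness, for small $\epsilon$, the members of $\mathcal S_\epsilon$ with more than $pm$ low checks have expected total weight exponentially smaller than $e^{n\omega(x)}$.

For the other sets, condition on $S$ and all check patterns. This fixes $W_0(S)$. The graph now consists of two uniform matchings, for the marked and unmarked sockets, each of size $\Omega(dn)$. Specify the roots and search record of a candidate $T$, as in (9), and specify which of its members are low. Following the record exposes at most $2|T|$ edges. Each newly reached check is low with conditional probability $O(p)$.

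The probability that a suitable $T$ exists is consequently at most
$$
\sum_{\gamma'n\le s\le\alpha n}e^{nH_2(2\epsilon)}(2ed^2)^s\,O(p)^{s/2-2\epsilon n}\le e^{-\gamma'n}
$$
when $\epsilon$ is small enough. The growth rate of $EW_0(\mathcal S_\epsilon)$ tends to $\omega(x)$ as $\epsilon\to0$. By Markov's inequality, bad sets therefore make a negligible contribution to (18).

Cleaning any remaining set deletes at most $2K\gamma'n$ variables. This changes $\ln W_0$ by at most $C(q,d)\gamma'n$, and each output has at most $e^{nH_2(2K\gamma')}$ preimages. Taking $\gamma'$ small proves part 2. ∎

## VI. Minimum Distance of LDPC Codes

**Theorem 6.1.** *For every $\eta\in(0,1/4)$ there is a $d_0$ with the following property. For all $d\ge d_0$, all $c$ with $2\eta\le c/d\le1-2\eta$, and every prime power $q\ge3$,*
$$
\frac{d_{\min}(\mathcal C)}n\longrightarrow x_*(q,c,d)\quad\text{in probability}.
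$$
*Moreover, for every $x\in(x_*,x_+]$,*
$$
\frac1n\ln\sum_{1\le l\le xn}A_l\longrightarrow g(x)\quad\text{in probability}.
$$

*Proof.* Let $x<x_*$. By (7), (8), and Theorem 5.4, the sum $\sum_{1\le l\le xn}Z(l)$ is exponentially small w.h.p. Markov's inequality, conditional on $G$, shows that there is no nonzero codeword of weight at most $xn$.

For $x>x_*$, the same argument gives the upper bound $g(x)$ on the growth rate. For the lower bound, fix $0<\gamma<\min\{\xi,g(x)\}$. By Theorem 5.4, w.h.p. there is a family of clean sets of one size in $[(x-\gamma)n,xn]$ with total weight $Y\ge e^{n(g(x)-\gamma)}/n$. By Theorem 4.2 and Chebyshev's inequality, w.h.p. at least $Y/2$ codewords have support in this family. Both assertions follow. ∎

We next compare $x_*$ with the prediction of the ensemble average.

**Theorem 6.2.** *Fix $\eta$ and $\epsilon\in(0,1)$. There is an $\epsilon'>0$ such that the following hold for all sufficiently large $d$.*

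1. *If $3\le q\le R^{-(1-\epsilon)d}$, then $x_*=x_0$.*
2. *If $q\ge R^{-(1+\epsilon)d}$, then $x_*\ge x_0+\epsilon'$.*
3. *Uniformly for $\ln q\ge\epsilon d$,*
$$
d\,(r-x_*)=\max_{r\le b\le1}\left\{\ln\frac1b+\frac d{\ln q}\,bH_2\!\left(\frac rb\right)\right\}+o_d(1).\tag{21}
$$

*Proof.* For part 1, Theorem 5.4 allows us to assume $Q\ge d^{100}$, so that $x_*=r+o_d(1)$. Lemma 5.1 applies on a neighborhood of $r$ whose radius depends only on $\eta$ and $\epsilon$. Thus $\omega=g$ changes sign at $x_*$, and $x_*=x_0$.

For part 2, take $x\le r$ close to $r$, a small constant $t>0$, and $y=x/(1-t)$. In (4), choose the zero pattern with probability $t$. Otherwise choose a uniform pattern of weight $\lfloor dy\rfloor$ or $\lceil dy\rceil$, with mean weight $dy$. This law satisfies
$$
\begin{aligned}
D(P\|\mathsf B_x)&\le d[H_2(x)-(1-t)H_2(y)]+O(\ln d)\\
&\le d[t\ln(1/R)+O(t^2)]+O(\ln d).
\end{aligned}
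$$
Using $\psi(k)\ge1/(2Q)$ for $k\ge2$, we obtain
$$
\frac{\omega(x)}{\ln Q}\ge x-r+\frac{rt\epsilon}{1+\epsilon}-O(t^2)-o_d(1).
$$
For suitable constants $t$ and $\epsilon'$, this is positive at $x=r-2\epsilon'$. Hence $x_0\le r-2\epsilon'$, whereas $x_*\ge r-\epsilon'$.

For part 3, group the sets in $Z_0(l)$ by their set $T$ of empty checks. There are at most $e^{nH_2(\alpha)}$ choices of $T$, and each $S$ lies in $V_0(T)$. Conversely, every subset of $V_0(T)$ leaves all of $T$ empty. By (G4), $|V_0(T)|=bn$ with $b\ge x$ corresponds to $d|T|/n=\ln(1/b)+o_d(1)$. Thus (5) and (20) give, uniformly for $x$ near $r$,
$$
\frac{d\,g(x)}{\ln Q}=d(x-r)+\max_{x\le b\le1}\left\{\ln\frac1b+\frac d{\ln Q}\,bH_2\!\left(\frac xb\right)\right\}+o_d(1).
$$
Since $g$ changes sign at $x_*=r+o_d(1)$, formula (21) follows. ∎

**Remark 6.3.** The maximum in (21) is attained at $b=1$ exactly when $q\le R^{-d}$. The formula then agrees with the Gilbert–Varshamov value $r-H_2(r)/\ln q$. For larger fields, the distance given by (21) continues to increase and levels off at $r-\ln(1/r)/d$.

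The transition has a simple explanation. Each empty check multiplies the expected number of codewords on a support by about $q$. When $q>R^{-d}$, the average favors graphs in which a large support misses a fixed fraction of the checks. In a typical graph, it can miss only a fraction $O(1/d)$.

The failure of $x_0$ does not require large degrees. It suffices to use the fact that expansion and stopping sets do not depend on the field [11], [13], [14].

**Theorem 6.4.** *For all $3\le c<d$ and $q\ge3$,*
$$
x_0\le2e\,(q-1)^{-(d-c)/(cd-c-d)},
$$
*whereas w.h.p.*
$$
\frac{d_{\min}(\mathcal C)}n\ge\frac2{ed}(e^2d)^{-2/(c-2)}.
$$
*Hence, for each pair of degrees, $x_0$ is the typical normalized distance for at most finitely many $q$.*

*Proof.* In (4), choose the all-one pattern with probability $x$ and the zero pattern otherwise. This gives
$$
\omega(x)\ge x[(1-r)\ln Q-r\ln2]-(c-1-r)H_2(x).
$$
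The first bound follows from $H_2(x)\le x\ln(e/x)$.

For $s/n$ at most the second stated bound, the bracket in (22) below is at most $1/2$. Thus w.h.p. every nonempty set of such a size has a defect and cannot be the support of a codeword. ∎

## VII. Conclusion

For every design rate and all sufficiently large degrees, Theorem 6.1 gives the limiting minimum distance over every nonbinary finite field, together with the typical weight distribution up to $x_+$. Theorem 6.2 locates, to exponential order, the field size at which the average stops predicting that distance.

Our estimates do not give a practical value of $d_0$. For small degrees, such as $(3,6)$, we prove only the failure of $x_0$ over large fields, and not the existence of the limit. Above the transition, $x_*$ is characterized through $g$ and (21), but we have no closed formula at fixed degrees. The binary case has no random labels and is not covered by this method.

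## Appendix A. Proof of Lemma 3.4

For (G1), the usual expansion argument [13] bounds the probability of a violating set of size $s$ by
$$
\binom ns\binom m{\lfloor cs/2\rfloor}\left(\frac{\lfloor cs/2\rfloor}m\right)^{cs}\le\left[\frac{e^2d}2\left(\frac{eds}{2n}\right)^{c/2-1}\right]^s.\tag{22}
$$
For $s\le n/(2d)$, the bracket is at most $1/2$. For fixed $s$, it tends to zero. The sum over $s$ is therefore $o(1)$.

For (G2), the number of edges between $bn$ given variables and $s$ given checks is hypergeometric with mean $bds$. If $s>4n/(b^2d)$, Hoeffding's inequality bounds the probability that it is at most $bds/2$ by $e^{-2n}$. There are at most $4^n$ pairs of sets.

For (G3), the expected number of cycles with $j\le L$ checks is at most $2d^{2j}$. Thus $E|V_{\rm cyc}|=O(n^{1/5}\ln n)$, and Markov's inequality applies.

For (G4), the means of $|V_j(T)|/n$ are within $O(1/d)+o(1)$ of the stated Poisson probabilities. Exposing the $O(n)$ edges at $T$ bounds the probability of the stated deviation by $\exp(-\Omega(nd^{-2/3}))$. There are only $\exp O(n\ln d/d)$ choices of $T$.

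For (G5), put $k=\lceil502\ln d\rceil$ and $b=ks/n\le d^{-1/2}$. The probability of a violation with $s$ checks is at most
$$
\binom ms\binom n{ks}2^{ds}b^{\xi ds/4}\le b^{\xi ds/8}.
$$
These terms sum to $o(1)$. ∎

## Appendix B. Proof of Theorem 3.2

By (6) and equicontinuity, it suffices to prove that $n^{-1}E\ln Z_\beta(\lfloor xn\rfloor)$ converges for fixed $x\in(0,1)$. The convexity needed for the interpolation method of [16] is not available here.

We instead use the entropy functional of Bowen [17], in the form studied in [18]. We also use the pinning and cavity techniques of [19], [20], the notion of endogeny from [21], and many independent replicas, in the spirit of [22]. The required statements are proved below. Constants may now depend on $q,c,d,\beta$, and $N=cn$.

### A. Colorings

A *coloring* $z$ gives every socket a letter from a finite alphabet, with equal letters at the two ends of each edge. Its *profile* $p=(p_V,p_C)$ consists of the empirical laws of the tuples at variable and check nodes. They have a common average marginal $\bar p$. Put
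$$
\Sigma(z)=\Sigma(p)=\frac{H(p_V)}c+\frac{H(p_C)}d-H(\bar p).
$$
There are $N!\,e^{N\Sigma(p)+O(\ln N)}$ colored graphs with a given realizable profile. For a random graph of any law, put $\mathsf D(G)=\ln N!-H(G)$. The count gives
$$
H(z\mid G)\le N\,E\Sigma(z)+\mathsf D(G)+O(\ln N).\tag{23}
$$

The *star* at an end of an edge is its socket number together with the tuple at that node. The *refinement* $z^{(1)}$ appends both stars to the letter of each edge, and $z^{(t)}$ is the $t$-fold refinement. Whether a recorded star is correct can be checked at its own node. By induction, any coloring with the profile of some $z^{(t)}$ is therefore the $t$-fold refinement of its own original letters.

**Lemma B.1.** *Appending to every letter a function $f$ of the variable star and a function $f'$ of the check star does not increase $\Sigma$.*

*Proof.* Let $e$ be a uniform edge. The first two terms of $\Sigma$ increase by at most $H(f'\mid z_e,f)$ and $H(f\mid z_e,f')$. The subtracted term increases by $H(f,f'\mid z_e)$, which is at least their sum. ∎

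Random colored graphs *converge locally* if the profile of each $z^{(t)}$ converges in probability to a constant. All graphs below satisfy $\mathsf D(G)=O(N)$. A uniform graph has $\epsilon N$ disjoint cycles of bounded length with probability at most $O(1)^N/\lfloor\epsilon N\rfloor!$. Our graphs thus have $o(N)$ edges near short cycles, and their limits are colored trees rooted at an edge. The definition of $\Sigma$ and Lemma B.1 apply to these trees as well.

Let $\nu_p$ be the Markov tree with profile $p$. Its root letter has law $\bar p$. At each new node, the star is drawn from $p_V$ or $p_C$ with a uniform socket number, conditioned on the incoming letter. Letters of limiting frequency zero are discarded.

### B. Rewiring

**Lemma B.2.** *Suppose that $(G,z)$ converges locally, with limiting profile $p$, and that the limit satisfies $\Sigma(z^{(t)})\ge\Sigma(p)-\gamma$ for all $t$. One can rewire $G$ into $G'$, keeping all socket letters, so that:*

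1. *$(G',z)$ converges locally to $\nu_p$;*
2. *$H(G',z)\ge H(G,z)-o(N)$;*
3. *w.h.p. at most $(\sqrt\gamma+o(1))N$ edges are changed.*

*Proof.* Fix integers $k,t$. Give every edge an independent uniform round number in $\{1,\dots,k\}$, recorded at both sockets. In round $j$, the *class* of a socket is its depth-$t$ view along edges of earlier rounds, including all letters, socket numbers, and round numbers.

For each letter, consider the $M$ edges with that letter and round $j$. Tabulate them by the classes of their two ends. Choose an integer table with the same margins that differs by $O(1)$ from the product of those margins divided by $M$. Delete uniformly chosen excess edges in each cell. Rejoin the freed sockets uniformly, subject to reaching the new table.

*Local limit.* Consider a finite tree pattern $F$ of diameter less than $t$ whose internal edges have distinct round numbers. Deleting its latest edge leaves patterns $F_1,F_2$. Their occurrences are determined by the classes in that round, so
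$$
\#F=\#F_1\,\#F_2/M+O(1).
$$
This is the recursion for $\nu_p$ with independent round numbers. Repeated round numbers in a fixed ball have probability $O(1/k)$. Part 1 follows by letting $k,t\to\infty$ slowly.

*Entropy.* The operation commutes with permutations of sockets within classes. It therefore sends the uniform matching with the old table to the uniform matching with the new table. The ratio of the new number of matchings to the old is $e^{MI+O(\ln N)}$, where $I$ is the mutual information of the old table.

Condition on all socket data, on the other edges, and on the old table. Data processing for divergence from the uniform law shows that the operation increases entropy by at least $E[MI]-O(\ln N)$. The round numbers initially add $N\ln k$ to the entropy, and forgetting them removes at most this amount. This proves part 2.

*Number of changes.* After each round there is a local limit determined by the preceding one. Indeed, explore a bounded neighborhood in the new graph. Each edge of that round is cut with a probability determined by its cell. A new partner is an asymptotically independent sample from the freed sockets of the selected class. Two such explorations are asymptotically independent. Hence $N^{-1}\sum MI$, summed over all tables, converges to a number $J$ depending only on the input limit.

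We may evaluate $J$ on another input with the same limit. Take a uniform colored graph among all those with a prescribed typical profile of $z^{(t_n)}$, where $t_n\to\infty$ slowly. Its entropy is at least $\ln N!+N(\Sigma(p)-\gamma)-o(N)$. The output entropy is at most $\ln N!+N\Sigma(p)+o(N)$. Thus $J\le\gamma$. By the Pinsker and Cauchy–Schwarz inequalities, the number of changed edges is at most
$$
\sum M\sqrt{I/2}+O(1)\le N\sqrt\gamma+o(N).\qquad∎
$$

### C. Passing to All Lengths

**Lemma B.3.** *Let $p$ give positive mass to every tuple. Suppose that, along a subsequence, there are colored graphs $(G',z)$ converging locally to $\nu_p$ with $\mathsf D(G')\le(\gamma+o(1))N$. Then, along all lengths, there are colored graphs $(G,z)$ with profile tending to $p$ and*
$$
H(z\mid G)\ge N\Sigma(p)-o(N),\qquad\mathsf D(G)\le(\gamma+o(1))N.
$$

*Proof. Step 1: A consequence of the hypothesis.* Give the nodes of $\nu_p$ independent, identically distributed, finite-valued marks. Let $h$ be their entropy per edge. Let $\phi$ be a finite-valued coloring that records the marks and is computed at every edge by the same measurable rule from the marked tree.

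Approximate this rule by one of bounded radius and apply it to $G'$. The resulting coloring has conditional entropy at least $Nh$. By (23),
$$
\Sigma(\phi)\ge h-\gamma.\tag{24}
$$

*Step 2: The planted graph.* Draw all node tuples independently from $p$. Insert $N-\lceil N^{2/3}\rceil$ edges as follows: draw a letter from $\bar p$, and join uniformly chosen free sockets bearing it. The probability that a letter runs out is negligible. Call this partial graph $G^-$. Complete it uniformly to $G$, recoloring the $o(N)$ mismatched sockets. Counting matchings gives
$$
\mathsf D(G)=H(z\mid G^-)-N\Sigma(p)+o(N),
$$
and $H(z\mid G)=H(z\mid G^-)+o(N)$. It therefore suffices to prove
$$
\limsup H(z\mid G^-)/N\le\Sigma(p)+\gamma.\tag{25}
$$
We work along a subsequence attaining this upper limit, and pass to further subsequences as needed.

*Step 3: Pinning.* Pin each node independently with probability $\theta$. Let $O_\theta$ consist of $G^-$, the pinned nodes, and their tuples. For a bounded collection $Y$ of tuples,
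$$
-\frac d{d\theta}H(Y\mid O_\theta)\ge\sum_vI(Y;z_v\mid O_\theta).
$$
Choose any bounded number of nodes independently, each either uniformly on one side or as the owner of a uniform free socket. Each choice has maximum probability $O(N^{-2/3})$. Integrating the inequality shows that, along a subsequence and for almost every $\theta$, their tuples are asymptotically independent given $O_\theta$. The same holds in the finitely many reduced models with one node and at most $d$ edges fewer.

For such a $\theta$, apply (23) to $k$ independent samples from the posterior. Their joint profile is asymptotic to the average of the $k$th powers of the node posteriors. The entropy of such a mixture is $k$ times the mean entropy plus $O(\ln k)$, because the empirical type of the samples is sufficient for the mixing index. The same applies to edges. Dividing by $k$ and then letting $k\to\infty$ gives
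$$
H(z\mid O_\theta)\le\sum_vH(z_v\mid O_\theta)-\sum_eH(z_e\mid O_\theta)+o(N).\tag{26}
$$

For a uniform free socket $b$, let $\tau_b^\theta$ be the posterior law of its letter. The functions $E\|\tau_b^\theta\|^2$ are increasing in $\theta$, so we may assume that they converge. Choose an arbitrarily small admissible $\theta$ at which the limit is continuous. Choose admissible values $\theta_i=\theta+(1-\theta)\epsilon_i$ with $\epsilon_i\downarrow0$.

Realize $O_{\theta_i}$ by also revealing *flagged* nodes. The flags at level $i$ have probability $\epsilon_i$, are nested in $i$, and are independent of the pins. Write $\tau^0=\tau^\theta$ and $\tau^i=\tau^{\theta_i}$.

*Step 4: The cavity recursion.* Take a uniform node, or the owner of a uniform free socket $b$. Up to $o(1)$ in total variation, the model is obtained by adding this node to a reduced model. Its tuple is drawn afresh, and each socket other than $b$ is joined to a uniform free socket with the same letter.

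To verify this, condition on the letters and on the number of edges with each letter. The matching is then uniform in both descriptions. A bounded shift changes the multinomial law of these numbers by $o(1)$. Each letter $a$ has $(\bar p(a)+o(1))N^{2/3}$ free sockets on either side, so selecting a free socket introduces only a vanishing bias.

Bayes' rule and Step 3 now show that the posterior of an unrevealed new tuple is asymptotically proportional to
$$
p(a_1,a_2,\dots)\prod_j\frac{\tau_j(a_j)}{\bar p(a_j)}.\tag{27}
$$
Here $p$ stands for $p_V$ or $p_C$, and the $\tau_j$ are the reduced posteriors at the attachment sockets. The posterior at $b$ is the corresponding marginal. A revealed node gives a point mass. The posterior at a further uniform free socket is asymptotically unchanged.

Let $\pi_N$ be the pair of empirical laws of $(z_b,\tau_b^0,\tau_b^1,\dots)$ over free sockets on the two sides. Let $\pi$ be a subsequential limit in distribution. Given the full model, a sampled socket has law $\pi_N$. Given the reduced model, its law is asymptotically the image under (27) of the reduced empirical law. The two empirical laws are asymptotically equal. Testing against continuous functions of the empirical law and the sample shows that $\pi$ is almost surely a fixed point of this recursion.

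By posterior independence and the law of large numbers, $\pi$ also satisfies
$$
P(z=a\mid\tau^0)=\tau^0(a),\qquad P(z=a\mid\tau^0,\tau^i)=\tau^i(a).\tag{28}
$$
The choice of $\theta$ gives $E_\pi\|\tau^i-\tau^0\|^2\to0$ for almost every $\pi$, after passing to a subsequence of $i$. Finally, the right side of (26), divided by $N$, tends to $EB(\pi)$. Here $B(\pi)$ is the same combination of node and edge entropies, computed from (27) with the messages $\tau^0$.

We fix such a $\pi$ and prove that $B(\pi)\le\Sigma(p)+\gamma$.

*Step 5: The messages are functions of the tree.* The fixed-point property defines messages directed toward the root of the marked tree $\nu_p$. Given the contents of a ball, the entering message vectors are independent with laws $\pi(\cdot\mid z_e)$.

Let $\mathcal B_\ell$ contain the letters, socket numbers, and pins to depth $\ell$ behind a directed edge. Put $f=\tau^0-E[\tau^0\mid\mathcal B_\ell]$. The message $\tau^i$ uses a boundary input only if the path from that input has no flag. Each path has this property with probability at most $(1-\epsilon_i)^\ell$.

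Expand $f$ orthogonally in the independent boundary inputs. Its constant term is zero. Its conditional expectation given $\mathcal B_\ell$, the flags, and the usable inputs thus has $L^2$ norm at most $(1-\epsilon_i)^{\ell/2}\|f\|$. Since $\|f\|^2=\langle f,\tau^0\rangle$,
$$
\|f\|\le(1-\epsilon_i)^{\ell/2}+\|\tau^0-\tau^i\|.
$$
Let $\ell\to\infty$ and then $i\to\infty$. We conclude that $\tau^0$ is a measurable function of the pinned colored subtree behind its edge. This function defines messages on all directed edges, and they satisfy (27).

*Step 6: Finitely many values determine the messages.* Fix $i$. Since $p$ is positive, the coordinates of messages from unpinned nodes are bounded away from zero. Partition these messages into finitely many cells, within each of which corresponding coordinates have ratio at least $1-\epsilon_i$. Give each point mass its own cell.

Let $\phi_e$ record the pins and level-$i$ flags at both ends of $e$, the cells of its two messages, and its letter if either end is revealed. We claim that $\phi$, with the socket numbers, determines every $\tau^0$.

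By (28), the law of a message given its cell and letter dominates $1-\epsilon_i$ times its law given the cell alone. Resample each message entering a ball. Use the law given the cell if the sender is unflagged. If the sender is flagged, use the residual law, which depends on the revealed letter.

The new inputs have the same joint law with $\mathcal B_\ell$ as the old ones. By Step 5, running (27) on them approximates $E[\tau^0\mid\mathcal B_\ell]$, and hence $\tau^0$. This procedure uses only $\phi$, socket numbers, and independent randomness. The claim follows.

Let $\mathcal H$ be the sigma-field generated by $\phi$ and the socket numbers. Conditional on the messages entering a ball and the revealed data inside it, the letters have a product density over nodes and edges. They therefore form a Markov field. By the claim and martingale convergence, they also form a Markov field given $\mathcal H$.

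Write $\Sigma(\cdot\mid\mathcal H)$ for $\Sigma$ with conditional entropies. The Markov property makes all branch entropies cancel, so
$$
\Sigma(z^{(t)}\mid\mathcal H)=\Sigma(z\mid\mathcal H).\tag{29}
$$
A node posterior given $\mathcal H$ is a conditional expectation of the posterior formed from $\tau^i$. The latter approaches the $\mathcal H$-measurable posterior formed from $\tau^0$. Hence $\Sigma(z\mid\mathcal H)\to B(\pi)$ as $i\to\infty$.

Let $\tilde z$ consist of $z$ and the marks at both ends, so that $\Sigma(\tilde z)=\Sigma(p)+h$. By Step 5, $\phi$ is a measurable function of $\tilde z$. Lemma B.1 gives
$$
\Sigma(\tilde z^{(t)},\phi^{(s)})\le\Sigma(\tilde z^{(t)},\phi)\le\Sigma(p)+h+\delta_t,
$$
where $\delta_t\to0$ as $t\to\infty$. Apply the chain rule on the left, use (24) for $\phi^{(s)}$, and let $s\to\infty$. By (29), the lower limit of the left side is at least $h-\gamma+\Sigma(z\mid\mathcal H)$. Letting $t\to\infty$ and then $i\to\infty$ gives $B(\pi)\le\Sigma(p)+\gamma$.

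Since $H(z\mid G^-)\le H(z\mid O_\theta)+O(\theta N)$, letting $\theta\to0$ proves (25). ∎

### D. Completion of the Proof

Put $l=\lfloor xn\rfloor$ and $F=\limsup N^{-1}E\ln Z_\beta(l)$. Work along a subsequence attaining $F$. By (6), almost all graphs have $\ln Z_\beta(l)$ within $N^{2/3}$ of its mean. Restrict to these graphs, and identify a variable set $S$ with a binary coloring $y$.

Let $t_n\to\infty$ so slowly that $y^{(t_n)}$ has $e^{o(N)}$ possible profiles. By pigeonholing, there is a family of at least $N!\,e^{N(F-\Phi)-o(N)}$ pairs $(G,S)$ with one such profile and common weight $W_\beta(S)=e^{N\Phi+o(N)}$. Along a further subsequence, $\Phi$ is constant and a uniform member of the family converges locally.

The limits $\Sigma_t$ of $\Sigma(y^{(t)})$ decrease in $t$. By counting, they are at least $F-\Phi$. Given $\gamma>0$, fix $t$ with $\Sigma_t-\inf_s\Sigma_s\le\gamma$. Apply Lemma B.2 to $z=y^{(t)}$, whose limiting profile we denote by $p$.

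Rewiring preserves $W_\beta(S)$, and $z$ is still determined by $(G',S)$. It changes $\ln Z_\beta(l)$ by at most $CN\sqrt\gamma+o(N)$, where $C$ does not depend on $t$. Thus
$$
H(z\mid G')\le N(F-\Phi+C\sqrt\gamma)+o(N).
$$
Together with the entropy bound of Lemma B.2, this gives $\mathsf D(G')\le CN\sqrt\gamma+o(N)$.

Select each node independently with probability $\kappa$. On each side, permute uniformly the edges attached to selected sockets, carrying the letters with the edges. This operation ignores the coloring and preserves the uniform graph law, so it does not increase $\mathsf D$. The new local limit is the Markov tree with positive profile
$$
p'_V=(1-\kappa)p_V+\kappa\bar p^{\otimes c},\qquad p'_C=(1-\kappa)p_C+\kappa\bar p^{\otimes d}.
$$

Lemma B.3 now supplies colored graphs $(G,z)$ at all large lengths. Define $S$ from the original bit recorded at each variable's first socket. As $\kappa\to0$, all but a vanishing fraction of the letters agree with the $t$-fold refinement of $S$. Up to errors that vanish with $\kappa$, we therefore have
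$$
H(S\mid G)/N\ge\Sigma_t,\qquad\ln W_\beta(S)/N=\Phi,\qquad|S|/n=x.
$$
By the Gibbs variational inequality and equicontinuity, $N^{-1}E\ln Z_\beta(l)$ for these graphs is at least $\Sigma_t+\Phi\ge F$, up to the same errors.

By (6) and the variational formula for divergence, replacing their law by the uniform law changes $E\ln Z_\beta(l)$ by at most $O(\sqrt{N\mathsf D(G)})$. Letting $\kappa\to0$, we obtain
$$
\liminf N^{-1}E\ln Z_\beta(l)\ge F-O(\gamma^{1/4}),
$$
with a constant independent of $t$ and $\gamma$. Letting $\gamma\to0$ proves the theorem. ∎
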